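\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
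\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Cat}[1]{\mathsf{#1}}
\newcommand{\shf}[1]{\mathcal{#1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\cIdem}{cIdem}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}

\title{Smashing localizations of sheaves with general coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smashing localizations of sheaves on a Postnikov complete \(\infty\)-topos with coefficients in a compactly generated symmetric monoidal stable \(\infty\)-category~\(\cat{C}\). They are the maps from the underlying locale to a space whose points are the smashing localizations of~\(\cat{C}\).

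We determine exactly when the smashing spectrum satisfies a K\"unneth formula for all hypercomplete \(\infty\)-toposes. For the derived category of a noetherian scheme, we prove the formula for every \(\infty\)-topos, which extends Aoki's theorem for fields. Examples over ordinary rings show that the completeness assumptions are needed. As an application, we obtain Tannaka duality for sheaves of spectra on regular locales.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A localization of a presentably symmetric monoidal stable \(\infty\)-category~\(\cat{C}\) is \emph{smashing} if it is given by tensoring with an idempotent algebra. Such localizations correspond to the opens of a locale \(\Sm(\cat{C})\), the \emph{smashing spectrum}; see \cite{BF,BKS,ttg-sm}. We write \(\cIdem(\cat{C})\) for its frame of opens. This invariant is known for derived categories of noetherian rings~\cite{Neeman} and of valuation domains~\cite{BS}. It is unknown for spectra (see~\cite{Liang2} for recent reductions), and for a general commutative ring it need not be spatial~\cite{BH}.

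We study how it changes on passing to sheaves. Let \(\cat{X}\) be an \(\infty\)-topos and \(|\cat{X}|\) its locale of subterminal objects. Opens of~\(|\cat{X}|\) and opens of \(\Sm(\cat{C})\) both give smashing localizations of \(\Shv(\cat{X};\cat{C})\), so there is a \emph{K\"unneth map} of locales
\begin{equation}\label{e:kun}
  \Sm(\Shv(\cat{X};\cat{C}))\longrightarrow|\cat{X}|\times\Sm(\cat{C}).
\end{equation}
Aoki~\cite[Theorem~A]{ttg-shv} proved that it is an isomorphism when \(\cat{C}=\D(k)\) for a field~\(k\). Our first result replaces the field by any noetherian ring, and more:

\begin{Theorem}\label{main_sch}
  Let \(S\) be a quasicompact quasiseparated scheme such that \(\D(S)\) satisfies the telescope conjecture, e.g., a noetherian scheme. For every \(\infty\)-topos~\(\cat{X}\), the K\"unneth map is an isomorphism
  \[
    \Sm(\Shv(\cat{X};\D(S)))\simeq|\cat{X}|\times S^{\vee},
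  \]
  where \(S^{\vee}\) is the Hochster dual of~\(S\).
\end{Theorem}

For general coefficients the answer is not a product. From now on, we assume that \(\cat{C}\) is compactly generated, that its unit is compact, and that its compact objects are closed under tensor products. We do not assume rigidity. A \emph{test} is a morphism \(f\colon c\to\unit\) with \(c\) compact. An element \(x\in\cIdem(\cat{C})\), with idempotent algebra~\(E_x\), \emph{kills}~\(f\) if the composite \(c\to\unit\to E_x\) is null. We write \(\II(\cat{C})\) for the set \(\cIdem(\cat{C})\) with the topology generated by the subsets
\[
  D(f)=\{x\mid x\text{ kills }f\}.
\]
Thus smashing localizations are the points of \(\II(\cat{C})\), whereas they are the opens of \(\Sm(\cat{C})\). For a field, \(\II(\D(k))\) is the Sierpi\'nski space. The following classification needs no further hypothesis on~\(\cat{C}\), so it applies to sheaves of spectra:

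\begin{Theorem}\label{main_cl}
  There is an order-preserving map
  \[
    \cIdem(\Shv(\cat{X};\cat{C}))\longrightarrow\Cat{Loc}(|\cat{X}|,\II(\cat{C})),
    \qquad u\mapsto\varphi_u,
  \]
  natural in the \(\infty\)-topos~\(\cat{X}\), which is the obvious map when \(\cat{X}\) is a point. It is an order embedding if \(\cat{X}\) is hypercomplete, and an isomorphism if \(\cat{X}\) is Postnikov complete.
\end{Theorem}

Postnikov complete \(\infty\)-toposes include those locally of homotopy dimension \(\leq n\) for some~\(n\), and hypersheaves on replete toposes~\cite{MR}.

We can now say exactly when the K\"unneth formula holds in the hypercomplete setting. For a test~\(g\), let \(\mu(g)\in\cIdem(\cat{C})\) be the meet of all elements that kill~\(g\). We say that \(\cat{C}\) has the \emph{weak telescope property} if every \(x\in\cIdem(\cat{C})\) satisfies
\begin{equation}\label{e:wt}
  x=\bigvee_{x\text{ kills }g}\mu(g).
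\end{equation}
This holds if \(\cat{C}\) is rigid and satisfies the telescope conjecture, and also if \(\cIdem(\cat{C})\) is finite; see Example~\ref{wt_ex}.

\begin{Theorem}\label{main_kun}
  The following are equivalent:
  \begin{enumerate}
    \item \(\cat{C}\) has the weak telescope property.
    \item The K\"unneth map is an isomorphism for every hypercomplete \(\infty\)-topos.
    \item The K\"unneth map is an isomorphism for sheaves on every topological space with at most one nonisolated point.
  \end{enumerate}
\end{Theorem}

It was known that hypercompleteness matters for periodic coefficients such as \(\mathrm{KU}\); see \cite{CM} and \cite[Remark~1.1]{ttg-shv}. One could still hope that Theorem~\ref{main_sch} holds for every commutative ring, or that for ordinary rings the map in Theorem~\ref{main_cl} is always bijective. Both statements are false:

\begin{Theorem}\label{main_ex}
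  \leavevmode
  \begin{enumerate}
    \item There is a commutative ring~\(R\) such that, with coefficients in \(\D(R)\), the K\"unneth map is not an isomorphism for the convergent sequence \(\NN\cup\{\infty\}\), and \(u\mapsto\varphi_u\) is not surjective for some hypercomplete \(\infty\)-topos.
    \item There is a valuation domain~\(V\) such that \(\D(V)\) has the weak telescope property, but for sheaves on a certain spectral space the K\"unneth map is not an isomorphism and \(u\mapsto\varphi_u\) is not injective.
  \end{enumerate}
\end{Theorem}

\begin{remark}
  Beyond fields, the closest earlier computations we know concern local systems of spectra~\cite{Liang2} and representations of finite acyclic quivers over noetherian rings~\cite{Sabatini}.

  Our proofs do not use the Boolean covers of~\cite{ttg-shv}, and they reprove its main theorem. They build on two ideas due to others. The first is Krause's~\cite{Krause00,Krause05}: a smashing localization is determined by the morphisms of compact objects that it kills, and its acyclic objects can be built from sequences of such morphisms. The second is the Hebestreit--Scholze construction~\cite{HS} of an idempotent algebra from the tensor powers of an idempotent ideal, which Liang~\cite{Liang1} extended to complete t-structures.
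\end{remark}

Our results also give a reconstruction theorem. Aoki~\cite{ttg-con} proved that \(\Shv(-;\Cat{Sp})\) is fully faithful on compact Hausdorff spaces. We remove compactness and allow an arbitrary source:

\begin{Theorem}\label{main_tan}
  For a regular locale~\(X\) and any locale~\(Y\), the map
  \[
    \Cat{Loc}(Y,X)\longrightarrow\Map_{\CAlg(\Cat{Pr})}\bigl(\Shv(X;\Cat{Sp}),\Shv(Y;\Cat{Sp})\bigr)
  \]
  is an equivalence. The same holds for \(\D(\ZZ)\)-valued sheaves and \(\D(\ZZ)\)-linear functors.
\end{Theorem}

We leave two questions open. For the first, Theorem~\ref{all} gives a sufficient condition, but we have no characterization.

\begin{question}
  For which~\(\cat{C}\) is the K\"unneth map an isomorphism for all \(\infty\)-toposes, hypercomplete or not?
\end{question}

\begin{question}
  Does \(\Cat{Sp}\) have the weak telescope property?
\end{question}

In Section~\ref{s:test} we construct~\(\varphi_u\). Section~\ref{s:sm} contains the proofs of Theorems~\ref{main_sch}, \ref{main_cl}, \ref{main_kun}, and~\ref{main_tan}. The examples of Theorem~\ref{main_ex} are in Section~\ref{s:ex}.

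\subsection*{Conventions}

We write \(\cat{K}\subset\cat{C}\) for the compact objects and \(\cat{S}\) for the \(\infty\)-category of spaces. Tensor products are derived. Locale maps are ordered by inclusion of inverse images.

In any presentably symmetric monoidal stable \(\infty\)-category, an element~\(u\) of \(\cIdem\) is a cofiber sequence \(C_u\to\unit\to E_u\) with \(C_u\otimes E_u=0\). We have \(u\leq v\) if and only if \(C_u\otimes E_v=0\). Moreover \(C_{u\wedge v}=C_u\otimes C_v\) and \(E_{u\vee v}=E_u\otimes E_v\), and directed joins are computed as colimits; see \cite{BF,ttg-sm}.

We use the same symbol for an object of~\(\cat{C}\) and its constant sheaf. A statement holds \emph{locally} if it holds over each member of a family of noninitial objects covering the final object.

\section{Tests and the space of idempotents}\label{s:test}

We first record some local properties of the tensor product in Section~\ref{ss:fac}. In Section~\ref{ss:phi} we use them to attach a locale map to every smashing localization.

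\subsection{Local factorization}\label{ss:fac}

We identify \(\Shv(\cat{X};\cat{C})=\cat{X}\otimes\cat{C}\) with the \(\infty\)-category of left exact functors \(\cat{K}^{\op}\to\cat{X}\). Here \(\shf{F}(c)\in\cat{X}\) is the sheaf of morphisms \(c\to\shf{F}\). Inverse images and filtered colimits are computed objectwise on~\(\cat{K}\).

\begin{lemma}\label{fac}
  Let \(\shf{F},\shf{G}\in\Shv(\cat{X};\cat{C})\) and \(a\in\cat{K}\).
  \begin{enumerate}
    \item For \(d\in\cat{C}\), every morphism of sheaves \(a\to d\) locally comes from~\(\cat{C}\). Two morphisms \(a\to d\) in~\(\cat{C}\) that become homotopic over a noninitial object are homotopic.
    \item Every morphism \(a\to\shf{F}\otimes\shf{G}\) locally factors through \(\beta\otimes\shf{G}\) for some \(\beta\colon b\to\shf{F}\) with \(b\in\cat{K}\).
    \item Let \(b\in\cat{K}\), and let \(\beta\colon b\to\shf{F}\) and \(s\colon a\to b\otimes\shf{G}\) be such that \((\beta\otimes\shf{G})s\) is null. Then locally \(\beta\) factors through a morphism \(w\colon b\to b'\) of~\(\cat{K}\) such that \((w\otimes\shf{G})s\) is null.
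  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~(1) holds because \(d(a)\) is the constant sheaf on \(\Map(a,d)\).

  For~(2), it suffices to treat the tautological morphism over \((\shf{F}\otimes\shf{G})(a)\), and that case is preserved by inverse images. A left exact functor \(\cat{A}\to\cat{X}\) from a small finitely complete \(\infty\)-category extends to an inverse image functor \(\Fun(\cat{A}^{\op},\cat{S})\to\cat{X}\) \cite[Proposition~6.1.5.2]{HTT}. Apply this to \((b,b')\mapsto\shf{F}(b)\times\shf{G}(b')\). We may then assume that \(\cat{X}=\Fun(\cat{K}\times\cat{K},\cat{S})\) and that \(\shf{F}\) and~\(\shf{G}\) are the two projections in \(\Shv(\cat{X};\cat{C})=\Fun(\cat{K}\times\cat{K},\cat{C})\), whose tensor product is pointwise. Every object of~\(\cat{X}\) is covered by corepresentable ones. Over the object corepresented by \((b,b')\), a morphism \(a\to\shf{F}\otimes\shf{G}\) is a morphism \(a\to b\otimes b'\) followed by the tensor product of the tautological morphisms \(b\to\shf{F}\) and \(b'\to\shf{G}\).

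  For~(3), lift \(s\) to \(\fib(\beta)\otimes\shf{G}\). By~(2), the lift locally factors through \(b''\otimes\shf{G}\) for some \(b''\to\fib(\beta)\) with \(b''\in\cat{K}\). By~(1), we may assume that \(b''\to b\) comes from~\(\cat{K}\). Take \(b'\) to be its cofiber.
\end{proof}

We call \(\shf{F}\) \emph{\(\infty\)-connective} if every \(\shf{F}(c)\) is. Since \(\pi_n\shf{F}(c)=\pi_0\shf{F}(\Sigma^nc)\), this means that every morphism from a compact object to~\(\shf{F}\), defined over any object of~\(\cat{X}\), is locally null. If \(\cat{X}\) is hypercomplete, such an~\(\shf{F}\) is zero.

\begin{corollary}\label{conn}
  If \(\shf{F}\) is \(\infty\)-connective, so is \(\shf{F}\otimes\shf{G}\) for any~\(\shf{G}\). An \(\infty\)-connective algebra is zero.
\end{corollary}

\begin{proof}
  The first claim follows from Lemma~\ref{fac}(2). For the second, \(\unit\) is compact, so the unit of the algebra is locally null.
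\end{proof}

\subsection{The map associated to an idempotent}\label{ss:phi}

\begin{definition}
  For \(u\in\cIdem(\Shv(\cat{X};\cat{C}))\) and a test \(f\colon c\to\unit\), let \([f]_u\) be the largest subterminal object over which \(c\to\unit\to E_u\) is locally null. In other words, it is the equalizer of the sections \(f\) and~\(0\) of \(\tau_{\leq0}(E_u(c))\).
\end{definition}

Note that \(f\) is null in~\(E_u\) if and only if it lifts to~\(C_u\), if and only if \(f\otimes E_u\) is null. The construction \(u\mapsto[f]_u\) is order preserving and commutes with inverse images and directed joins. We have \([0]_u=\top\) and \([f\oplus g]_u=[f]_u\wedge[g]_u\), where \(f\oplus g\) is the coproduct in \(\cat{K}_{/\unit}\). If \(f\) factors through~\(g\), then \([g]_u\leq[f]_u\). Taking \(\cat{X}=\cat{S}\), we see that the sets \(D(f)\) form a basis of \(\II(\cat{C})\) closed under finite intersections.

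\begin{proposition}\label{compare}
  If \([f]_u\leq[f]_v\) for every test~\(f\), then \(C_u\otimes E_v\) is \(\infty\)-connective. In particular, \(u\leq v\) if \(\cat{X}\) is hypercomplete.
\end{proposition}

\begin{proof}
  Put \(\shf{G}=C_u\otimes E_v\), so that \(C_u\otimes\shf{G}\to\shf{G}\) is an equivalence. Consider \(s\colon a\to\shf{G}\) with \(a\) compact, defined over some object. By Lemma~\ref{fac}(1) and~(2), locally \(s\) factors through \(g\otimes\shf{G}\) for a test~\(g\) that lifts to~\(C_u\). By assumption \(g\otimes E_v\) is then locally null, and hence so is~\(s\).
\end{proof}

For a test~\(f\), write \(e_f=\cofib(f)\).

\begin{definition}
  For tests \(f\colon c\to\unit\) and \(g\colon d\to\unit\), we write \(f\prec g\) if there is a morphism \(f\to g\) in \(\cat{K}_{/\unit}\) such that the induced morphism \(c\otimes e_f\to d\otimes e_g\) is null.
\end{definition}

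\begin{lemma}\label{chain}
  Given \(f_0\prec f_1\prec\dotsb\), there is an \(x\in\cIdem(\cat{C})\) that kills exactly the tests factoring through some~\(f_n\).
\end{lemma}

\begin{proof}
  Let \(C_x\to\unit\) be the colimit of the \(f_n\colon c_n\to\unit\) along morphisms witnessing~\(\prec\). Then \(C_x\otimes E_x=\varinjlim_n c_n\otimes e_{f_n}=0\). By compactness, a test lifts to~\(C_x\) if and only if it lifts to some~\(c_n\).
\end{proof}

\begin{lemma}\label{interp}
  For every~\(u\) and~\(f\), we have \([f]_u=\bigvee_{f\prec g}[g]_u\).
\end{lemma}

\begin{proof}
  The inequality \(\geq\) is clear. For the other, we may assume that \(f\colon c\to\unit\) lifts to~\(C_u\). We must find, locally, a test \(g\succ f\) that is null in~\(E_u\).

  Apply Lemma~\ref{fac}(3) to \(c\to C_u\) and \(c\to c\otimes E_u\), using \(C_u\otimes E_u=0\). Locally, \(c\to C_u\) factors through a morphism \(w\colon c\to c'\) of~\(\cat{K}\) such that \(c\to c'\otimes E_u\) is null. Its \(E_u\)-linear extension \(w\otimes E_u\) is then null as well. By Lemma~\ref{fac}(1), we may assume that \(c'\to C_u\to\unit\) is a test~\(f'\) and that \(f'w\simeq f\) in~\(\cat{K}\). Choose such a homotopy, which gives \(e_f\to e_{f'}\).

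  Since \(f'\) is null in~\(E_u\), the unit of~\(E_u\) factors through some \(e_{f'}\to E_u\). The composite
  \[
    c\otimes e_f\to c'\otimes e_{f'}\to c'\otimes E_u
  \]
  factors through \(w\otimes E_u\), so it is null. Now apply Lemma~\ref{fac}(3) to \(e_{f'}\to E_u\) with \(\shf{G}=c'\). Locally, \(e_{f'}\to E_u\) factors through a morphism \(e_{f'}\to e\) of~\(\cat{K}\) such that \(c\otimes e_f\to c'\otimes e\) is null. It is null in~\(\cat{C}\) by Lemma~\ref{fac}(1).

  Let \(g\) be the fiber of \(\unit\to e_{f'}\to e\). It is null in~\(E_u\), and the composite \(f\to f'\to g\) witnesses \(f\prec g\).
\end{proof}

\begin{proposition}\label{phi}
  For every~\(u\), there is a unique locale map \(\varphi_u\colon|\cat{X}|\to\II(\cat{C})\) with \(\varphi_u^*D(f)=[f]_u\) for all tests~\(f\).
\end{proposition}

\begin{proof}
  We have already seen compatibility with finite meets. It remains to show that \(D(f)\subset\bigcup_iD(g_i)\) implies \([f]_u\leq W\), where \(W=\bigvee_i[g_i]_u\).

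  Suppose not. By Lemma~\ref{interp}, we can recursively choose \(f=f_0\prec f_1\prec\dotsb\) with \([f_n]_u\not\leq W\) for all~\(n\). The element~\(x\) of Lemma~\ref{chain} lies in \(D(f)\), hence in some \(D(g_i)\). So \(g_i\) factors through some~\(f_n\). This gives \([f_n]_u\leq[g_i]_u\leq W\), a contradiction.
\end{proof}

For sheaves on a topological space, \(\varphi_u\) is the map sending a point~\(p\) to the stalk~\(u_p\).

\section{The smashing spectrum of \texorpdfstring{\(\cat{C}\)}{C}-valued sheaves}\label{s:sm}

We prove Theorems~\ref{main_cl}, \ref{main_kun}, \ref{main_sch}, and~\ref{main_tan} in this order, one in each subsection.

\subsection{The universal idempotent}\label{ss:univ}

We need the following from \cite[Section~A.7.2]{SAG}:

\begin{theorem}[Lurie]\label{post}
  For an \(\infty\)-topos~\(\cat{Y}\), the limit \(\widehat{\cat{Y}}=\varprojlim_n\tau_{\leq n}\cat{Y}\) is a Postnikov complete \(\infty\)-topos. There is a geometric morphism \(\widehat{\cat{Y}}\to\cat{Y}\) inducing equivalences on \(n\)-truncated objects for all~\(n\), and every geometric morphism from a Postnikov complete \(\infty\)-topos to~\(\cat{Y}\) factors uniquely through it.
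\end{theorem}

To use Postnikov towers, we embed \(\cat{C}\) in an \(\infty\)-category with a t-structure, as in the theory of synthetic spectra~\cite{Pstragowski}. Let \(\cat{P}=\Fun^{\times}(\cat{K}^{\op},\cat{S})\) be the \(\infty\)-category of functors preserving finite products, with Day convolution. As \(\cat{K}\) is additive, \(\cat{P}\) is the connective part of the objectwise t-structure on \(\Fun^{\times}(\cat{K}^{\op},\Cat{Sp})\), and this t-structure is compatible with the tensor product. The restricted Yoneda embedding \(\nu\colon\cat{C}\to\cat{P}\) preserves filtered colimits and is symmetric monoidal.

For \(x\in\II(\cat{C})\), let \(J_x\subset\nu\unit\) be the subfunctor whose value at~\(c\) is the union of the components of \(\Map(c,\unit)\) killed by~\(x\). The inclusion gives a tower \(\dotsb\to J_x^{\otimes2}\to J_x\to\nu\unit\).

\begin{lemma}\label{tower}
  The morphism \(\nu C_x\to\nu\unit\) lifts to compatible morphisms \(\nu C_x\to J_x^{\otimes m}\) whose cofibers are \(m\)-connective.
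\end{lemma}

\begin{proof}
  Since \(\nu\) is symmetric monoidal, \(A=\cofib(\nu C_x\to\nu\unit)\) is a connective idempotent algebra. Put \(B=\tau_{\leq0}A\). Then \(B(c)\) is the quotient of \(\pi_0\Map(c,\unit)\) by the tests killed by~\(x\), so \(J_x=\fib(\nu\unit\to B)\).

  As \(B\) is an \(A\)-algebra, \(\nu C_x\otimes B=0\) and \(A\otimes B\simeq B\). Hence \(\nu C_x\otimes J_x\to\nu C_x\) is an equivalence and \(A\otimes J_x\simeq\tau_{\geq1}A\). Consider the cofiber sequences
  \[
    \nu C_x\otimes J_x^{\otimes m}\to J_x^{\otimes m}\to A\otimes J_x^{\otimes m}.
  \]
  The left terms form the constant tower with value \(\nu C_x\). For \(m\geq1\), the right term is \((A\otimes J_x)^{\otimes m}\), which is \(m\)-connective.
\end{proof}

\begin{theorem}\label{univ}
  Let \(\cat{Y}=\Shv(\II(\cat{C}))\). There is an element \(u\in\cIdem(\Shv(\widehat{\cat{Y}};\cat{C}))\) with \(\varphi_u=\id\).
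\end{theorem}

\begin{proof}
  We work in \(\cat{Y}\otimes\cat{P}=\Fun^{\times}(\cat{K}^{\op},\cat{Y})\), whose unit is the constant sheaf \(\nu\unit\). The stalk functors to~\(\cat{P}\) are symmetric monoidal and computed objectwise. Define \(J\subset\nu\unit\) by
  \[
    J(c)=\coprod_{f\in\pi_0\Map(c,\unit)}\Map(c,\unit)_f\times D(f),
  \]
  where the subscript denotes the component of~\(f\). This is a subfunctor because \(D(f)\subset D(fh)\). It preserves finite products because \(D(f\oplus g)=D(f)\cap D(g)\) and \(D(0)=\II(\cat{C})\). Its stalk at~\(x\) is~\(J_x\).

  By Lemma~\ref{tower}, for \(m\geq n+2\) the morphism
  \[
    \tau_{\leq n}\bigl(J^{\otimes(m+1)}(c)\bigr)\to\tau_{\leq n}\bigl(J^{\otimes m}(c)\bigr)
  \]
  is an equivalence on stalks. It is an equivalence because both sides are truncated sheaves on a topological space. Therefore
  \[
    G(c)=\bigl(\tau_{\leq n}(J^{\otimes(n+2)}(c))\bigr)_n
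  \]
  defines a functor \(G\colon\cat{K}^{\op}\to\widehat{\cat{Y}}\) with a morphism to the constant sheaf \(\nu\unit\).

  By Theorem~\ref{post}, each \(x\in\II(\cat{C})\) gives a point of~\(\widehat{\cat{Y}}\). These points are jointly conservative, since equivalences in~\(\widehat{\cat{Y}}\) are detected on truncations. Stalks commute with truncations, so by Lemma~\ref{tower} the stalk of \(G\to\nu\unit\) at~\(x\) is \(\nu C_x\to\nu\unit\).

  In particular, \(G\) is left exact, as this can be checked on stalks. Thus we have a morphism \(G\to\unit\) in \(\Shv(\widehat{\cat{Y}};\cat{C})\) with stalks \(C_x\to\unit\). Checking on stalks again, it defines an element~\(u\) of \(\cIdem\), and \([f]_u=D(f)\) for all~\(f\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_cl}]
  The map is given by Proposition~\ref{phi}. For hypercomplete~\(\cat{X}\), it is an order embedding by Proposition~\ref{compare}. Suppose that \(\cat{X}\) is Postnikov complete, hence hypercomplete. A locale map \(\varphi\colon|\cat{X}|\to\II(\cat{C})\) gives a geometric morphism \(\cat{X}\to\Shv(\II(\cat{C}))\), which factors through the Postnikov completion. The pullback~\(u\) of the element in Theorem~\ref{univ} satisfies \(\varphi_u=\varphi\).
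\end{proof}

\subsection{The K\"unneth formula}\label{ss:kun}

If \(g\) factors through~\(g'\), then \(\mu(g)\leq\mu(g')\). Hence the join in \eqref{e:wt} is directed. It is always at most~\(x\).

\begin{example}\label{wt_ex}
  Suppose that \(\cIdem(\cat{C})\) is finite. Given~\(x\), Proposition~\ref{compare} provides, for each \(y\not\geq x\), a test killed by~\(x\) but not by~\(y\). The sum~\(g\) of these tests satisfies \(\mu(g)=x\). So \(\cat{C}\) has the weak telescope property.

  Suppose instead that compact objects are dualizable. For \(z\in\cat{K}\), an element~\(y\) kills the evaluation \(\mathrm{ev}_z\colon z^{\vee}\otimes z\to\unit\) if and only if \(z\otimes E_y=0\). Hence \(\mu(\mathrm{ev}_z)\) is the finite localization generated by~\(z\). The telescope conjecture says that the kernel of each \(E_x\otimes-\) is generated by compact objects. This is \eqref{e:wt} with only the tests \(\mathrm{ev}_z\) allowed.
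\end{example}

The opens of \(|\cat{X}|\times\Sm(\cat{C})\) are joins of rectangles \(U\times x\). The frame map~\(\kappa\) underlying \eqref{e:kun} sends \(U\times x\) to \(U\wedge x\), whose coidempotent is the extension by zero of~\(C_x\) from~\(U\).

\begin{lemma}\label{rect}
  Let \(w=\bigvee_{i\in I}U_i\times x_i\). For finite \(T\subset I\), put \(U_T=\bigwedge_{i\in T}U_i\) and \(x_T=\bigvee_{i\in T}x_i\).
  \begin{enumerate}
    \item For every test~\(f\), we have \([f]_{\kappa w}=\bigvee_{x_T\text{ kills }f}U_T\).
    \item If \(c\in\cat{K}\) and \(\Map(c,E_x)\) is \(n\)-truncated for all~\(x\), then \(E_{\kappa w}(c)\) is \(n\)-truncated.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims are compatible with directed joins, so we may assume that \(I\) is finite. The~\(U_i\) are then pulled back from the opens \(\{T\mid i\in T\}\) of \(\Fun(2^I,\cat{S})\), where \(2^I\) is the poset of subsets of~\(I\). It suffices to treat this universal case. There both claims can be checked pointwise, and the value of \(\kappa w\) at~\(T\) is~\(x_T\).
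\end{proof}

\begin{corollary}\label{lower}
  Let \(X\) be a topological space and \(u\in\cIdem(\Shv(X;\cat{C}))\) an element in the image of~\(\kappa\). If \(u_p\) kills~\(f\), there is a \(y\in\cIdem(\cat{C})\) that kills~\(f\) and satisfies \(y\leq u_q\) for all~\(q\) near~\(p\).
\end{corollary}

\begin{proof}
  By Lemma~\ref{rect}(1), there is a~\(T\) such that \(p\in U_T\) and \(x_T\) kills~\(f\). We have \(U_T\wedge x_T\leq u\), so \(y=x_T\) works.
\end{proof}

We now write down a candidate inverse to~\(\kappa\):
\[
  \rho(u)=\bigvee_g\,[g]_u\times\mu(g),
\]
where \(g\) runs over all tests. It depends only on~\(\varphi_u\).

\begin{proposition}\label{retract}
  Suppose that \(\cat{C}\) has the weak telescope property. For any \(\infty\)-topos~\(\cat{X}\), we have \(\rho\kappa=\id\), and \(\varphi_{\kappa\rho(u)}=\varphi_u\) for all~\(u\).
\end{proposition}

\begin{proof}
  For \(w\) as in Lemma~\ref{rect}, that lemma and \eqref{e:wt} give
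  \[
    \rho\kappa(w)=\bigvee_T\;\bigvee_{x_T\text{ kills }g}U_T\times\mu(g)=\bigvee_TU_T\times x_T=w.
  \]

  For the second claim, apply Lemma~\ref{rect} to \(\rho(u)\). For a finite set of tests~\(g_i\) with sum~\(g\), we have \(\bigwedge_i[g_i]_u=[g]_u\) and \(\bigvee_i\mu(g_i)\leq\mu(g)\). Hence
  \[
    [f]_{\kappa\rho(u)}=\bigvee_{\mu(g)\text{ kills }f}[g]_u.
  \]
  By Proposition~\ref{phi}, it suffices to show that \(D(f)\) is the union of the \(D(g)\) for which \(\mu(g)\) kills~\(f\). Each such \(D(g)\) lies in \(D(f)\), because its elements are at least \(\mu(g)\). Conversely, let \(x\in D(f)\). Since \eqref{e:wt} is a directed join, there is a~\(g\) with \(x\in D(g)\) such that \(\mu(g)\) kills~\(f\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_kun}]
  Propositions~\ref{retract} and~\ref{compare} show that (1) implies~(2).

  Let \(X\) be a space with at most one nonisolated point. Every open cover of an open subset has a refinement by pairwise disjoint opens. Hence \(\Shv(X)\) is locally of homotopy dimension \(\leq0\), and so it is Postnikov complete \cite[Proposition~7.2.1.10]{HTT}. In particular, (2) implies~(3).

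  Assume~(3) and fix \(x\in\cIdem(\cat{C})\). Let \(X\) consist of a point~\(\infty\) and of isolated points \((g,y)\), where \(g\) is a test killed by both \(x\) and~\(y\). As a neighborhood basis at~\(\infty\), take the sets
  \[
    N_g=\{\infty\}\cup\{(g',y)\mid g\text{ factors through }g'\}
  \]
  for \(g\) killed by~\(x\). The map \(X\to\II(\cat{C})\) given by \(\infty\mapsto x\) and \((g,y)\mapsto y\) is continuous, since it sends \(N_g\) into \(D(g)\). By Theorem~\ref{main_cl}, it equals \(\varphi_u\) for some~\(u\), and \(u\) is in the image of~\(\kappa\) by~(3).

  Let \(f\) be killed by~\(x\). By Corollary~\ref{lower}, there are an element~\(y_0\) killing~\(f\) and a test~\(g\) killed by~\(x\) such that \(y_0\leq u_q\) for all \(q\in N_g\). In particular \(y_0\leq y\) for all \(y\in D(g)\). So \(y_0\leq\mu(g)\), and \(\mu(g)\) kills~\(f\). Thus the right side of \eqref{e:wt} kills every test that \(x\) kills, and Proposition~\ref{compare} gives~(1).
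\end{proof}

\subsection{Removing hypercompleteness}\label{ss:all}

\begin{theorem}\label{all}
  Suppose that \(\cat{C}\) has the weak telescope property and satisfies the following:
  \begin{enumerate}
    \item[(a)] For each \(x\in\cIdem(\cat{C})\), the object~\(C_x\) lies in the localizing tensor ideal generated by the algebras~\(A\) with \(A\otimes E_x=0\).
    \item[(b)] For each \(c\in\cat{K}\), there is an~\(n\) such that \(\Map(c,E_x)\) is \(n\)-truncated for all~\(x\).
  \end{enumerate}
  Then the K\"unneth map is an isomorphism for every \(\infty\)-topos.
\end{theorem}

\begin{proof}
  Given~\(u\), put \(v=\kappa\rho(u)\). By Proposition~\ref{retract}, it suffices to show that \(u=v\). By that proposition and Proposition~\ref{compare}, both \(C_u\otimes E_v\) and \(C_v\otimes E_u\) are \(\infty\)-connective.

  We first show that \(u\leq v\). By~(b) and Lemma~\ref{rect}(2), every \(E_v(c)\) is truncated, hence hypercomplete. So every morphism from an \(\infty\)-connective sheaf to~\(E_v\) is null. This applies to \(C_u\otimes E_v\to E_v\). After tensoring with~\(C_u\), that morphism is both null and an equivalence. Therefore \(C_u\otimes E_v=0\).

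  To show that \(v\leq u\), we must check that \(C_{\mu(g)}\otimes E_u\) vanishes over \([g]_u\) for each test~\(g\). We restrict to \([g]_u\), where \(\mu(g)\leq v\). Let \(A\) be an algebra in~\(\cat{C}\) with \(A\otimes E_{\mu(g)}=0\). Then \(A\otimes E_u\simeq A\otimes C_v\otimes E_u\) is an \(\infty\)-connective algebra, and it vanishes by Corollary~\ref{conn}. We conclude by~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_sch}]
  The \(\infty\)-category \(\D(S)\) of quasicoherent complexes is compactly generated by the perfect complexes, which are dualizable. For noetherian~\(S\), it satisfies the telescope conjecture by \cite[Section~3]{Neeman} and \cite[Section~6]{BF}.

  The weak telescope property holds by Example~\ref{wt_ex}. Condition~(a) holds because a perfect complex~\(z\) generates the same ideal as the algebra \(z^{\vee}\otimes z\).

  By Thomason's classification~\cite{Thomason}, finite localizations correspond to unions of complements of quasicompact opens, i.e., to opens of~\(S^{\vee}\). Hence \(\Sm(\D(S))=S^{\vee}\). Moreover, each~\(E_x\) is a filtered colimit of derived pushforwards \(j_*\shf{O}_U\) from quasicompact opens. So \(E_x\) has no homotopy sheaves in positive degrees. Since the dual of a perfect complex has finite Tor amplitude, (b) follows, and Theorem~\ref{all} applies.
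\end{proof}

\subsection{Application: Tannaka duality}\label{ss:tan}

\begin{lemma}\label{rat}
  Let \(\cat{C}\) be \(\Cat{Sp}\) or \(\D(\ZZ)\), and let \(u\in\cIdem(\Shv(\cat{X};\cat{C}))\). If \(E_u\otimes\QQ=0\), then \(E_u=0\).
\end{lemma}

\begin{proof}
  Regard an integer \(n\geq1\) as a test \(\unit\to\unit\). We claim that \(D(n)=D(1)\), i.e., that an idempotent algebra~\(E\) with \(n=0\) in \(\pi_0E\) is zero. For \(\D(\ZZ)\), this holds because the nonzero idempotent algebras are the subrings of~\(\QQ\)~\cite{Neeman}. For \(\Cat{Sp}\), it follows that \(E\otimes\ZZ=0\). The kernel of the integral Hurewicz map of an \(\mathrm{E}_\infty\)-ring consists of nilpotent elements~\cite{MNN}, so \(E=0\).

  By Proposition~\ref{phi}, \([n]_u=[1]_u\) for all \(n\geq1\). If \(E_u\otimes\QQ=0\), the unit of~\(E_u\) is locally torsion, i.e., \(\bigvee_n[n]_u=\top\). Hence \([1]_u=\top\), which means \(E_u=0\).
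\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_tan}]
  Let \(\cat{C}\) be \(\Cat{Sp}\) or \(\D(\ZZ)\), and put \(Z=\Sm(\Shv(Y;\cat{C}))\). The functor \(\Shv(-;\cat{C})\colon\Cat{Loc}^{\op}\to\CAlg_{\cat{C}}(\Cat{Pr})\) is left adjoint to \(\Sm\)~\cite{ttg-sm}. So the map in question is precomposition \(\Cat{Loc}(Y,X)\to\Cat{Loc}(Z,X)\) with the canonical map \(q\colon Z\to Y\). Rationalization and Theorem~\ref{main_sch} for~\(\QQ\) give a section \(i\colon Y\to Z\) of~\(q\). It suffices to show that two maps \(a,b\colon Z\to X\) with \(ai=bi\) are equal.

  Let \(W,W',W''\) be opens of~\(X\) with \(W'\wedge W''=\bot\) and \(W\vee W''=\top\). Then \(i^*(a^*W\vee b^*W'')=\top\), so \(a^*W\vee b^*W''=\top\) by Lemma~\ref{rat}. It follows that \(b^*W'\leq a^*W\). By regularity, \(W\) is the join of all such~\(W'\). Hence \(b^*W\leq a^*W\), and \(a=b\) by symmetry.
\end{proof}

\section{Counterexamples}\label{s:ex}

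We prove the two parts of Theorem~\ref{main_ex} in Sections~\ref{ss:harm} and~\ref{ss:keller}. Both rest on the computation in Section~\ref{ss:cube}. We fix a field~\(k\).

\subsection{Sheaves on a punctured cube}\label{ss:cube}

For a nonempty finite set~\(S\), let \(P(S)\) be the poset of nonempty subsets of~\(S\), whose opens are the upward closed sets. Then \(\Shv(P(S);\cat{C})=\Fun(P(S),\cat{C})\), and global sections are given by the limit. The opens \(U_j=\{T\mid j\in T\}\) cover \(P(S)\).

\begin{lemma}\label{cube}
  Given morphisms \(\unit\to A_j\) for \(j\in S\), let \(\shf{A}\) be the sheaf \(T\mapsto\bigotimes_{j\in T}A_j\). There is an equivalence over~\(\unit\), natural in the~\(A_j\),
  \[
    \fib\bigl(\unit\to\Gamma(P(S),\shf{A})\bigr)\simeq\bigotimes_{j\in S}\fib(\unit\to A_j).
  \]
\end{lemma}

\begin{proof}
  Both sides are the total fiber of the cube \(\bigotimes_{j\in S}(\unit\to A_j)\).
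\end{proof}

\subsection{A ring without the weak telescope property}\label{ss:harm}

Consider the ring
\[
  R=k\bigl[t^q,a_1^q,a_2^q,\dotsc\mid q\in\QQ_{\geq0}\bigr]\big/\bigl(a_n-t^{1/n}\mid n\geq1\bigr).
\]
It is the algebra of a cancellative monoid, with basis the monomials \(t^q\prod_na_n^{r_n}\), where \(q\geq0\), \(0\leq r_n<1\), and almost all~\(r_n\) vanish. The ideals
\[
  \mm_n=(a_n^q\mid q>0),\qquad\mm_\infty=(t^q\mid q>0)
\]
are idempotent. They are flat, being directed unions of free modules. So their inclusions into~\(R\) are coidempotents, which we regard as points of \(\II(\D(R))\).

\begin{lemma}\label{harm}
  The sequence \((\mm_n)_n\) converges to~\(\mm_\infty\). However, for \(S_N=\{N,\dotsc,3N\}\) with \(N\geq1\), the meet \(\bigwedge_{n\in S_N}\mm_n\) does not kill the test \(t\colon R\to R\).
\end{lemma}

\begin{proof}
  By compactness, a test killed by~\(\mm_\infty\) factors through \(t^q\colon R\to R\) for some \(q>0\). It is then killed by~\(\mm_n\) for all \(n\geq1/q\). This proves convergence.

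  By flatness, the meet is the product ideal \(\prod_{n\in S_N}\mm_n\), which is a monomial ideal. Suppose that it contains~\(t\). Then \(t=t^q\prod_na_n^{r_n}\) with \(q,r_n\geq0\) and with \(r_n>0\) for \(n\in S_N\). Comparing with the basis shows that all~\(r_n\) are integers and that \(1=q+\sum_nr_n/n\). This contradicts \(\sum_{n\in S_N}1/n>\log3>1\).
\end{proof}

\begin{remark}
  The lemma says that the topological semilattice \((\II(\D(R)),\wedge)\) does not have small subsemilattices, a phenomenon studied by Lawson~\cite{Lawson}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main_ex}(1)]
  By Lemma~\ref{harm} and Theorem~\ref{main_cl}, there is an idempotent on \(\NN\cup\{\infty\}\) with stalks \(\mm_n\) and~\(\mm_\infty\). If it were in the image of~\(\kappa\), Corollary~\ref{lower} would give a~\(y\) killing~\(t\) with \(y\leq\mm_n\) for all large~\(n\). This contradicts Lemma~\ref{harm}.

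  Next, let \(X=\{\infty\}\sqcup\coprod_{N\geq1}P(S_N)\). We declare a subset open if it meets each \(P(S_N)\) in an open set and, in case it contains~\(\infty\), contains almost all \(P(S_N)\). Define
  \[
    \varphi\colon X\to\II(\D(R)),\qquad\varphi(\infty)=\mm_\infty,\quad\varphi(T)=\bigvee_{n\in T}\mm_n.
  \]
  Opens of \(\II(\D(R))\) are upward closed, so \(\varphi\) is continuous by Lemma~\ref{harm}.

  Suppose that \(\varphi=\varphi_u\) for an idempotent~\(u\) on the hypercompletion of \(\Shv(X)\). Then \(\infty\in[t]_u\). This \(\infty\)-topos is generated under colimits by the opens of~\(X\), so \(t\) is null in~\(E_u\) over some open neighborhood of~\(\infty\). In particular, it is null over \(P(S_N)\) for large~\(N\).

  On \(P(S_N)\), the element~\(u\) has the same stalks as \(\bigvee_{n\in S_N}U_n\wedge\mm_n\), so the two agree by Proposition~\ref{compare}. Thus \(E_u\) restricts to \(T\mapsto\bigotimes_{n\in T}R/\mm_n\). By Lemma~\ref{cube}, \(t\) lifts to \(\bigotimes_{n\in S_N}\mm_n\). This again contradicts Lemma~\ref{harm}.
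\end{proof}

\subsection{Keller's valuation domain}\label{ss:keller}

Let \(V\) be the localization of \(k[t^{1/2^\infty}]\) at the ideal generated by the elements \(t_n=t^{1/2^n}\). This is Keller's counterexample to the telescope conjecture~\cite{Keller}. Its maximal ideal \(\mm=\bigcup_nt_nV\) is flat and idempotent. There are exactly five smashing localizations of \(\D(V)\) \cite[Example~5.24]{BS}, so \(\D(V)\) has the weak telescope property by Example~\ref{wt_ex}. Note that \(\mm\otimes M=0\) whenever \(\mm\) annihilates \(\pi_*M\).

We build a space by repeated binary subdivision, a device used to build rings in \cite{HS,BH}. Let \(X_n=P(\{0,1\}^n)\), and let \(X_{n+1}\to X_n\) send a set of words to its set of prefixes of length~\(n\). The limit \(H=\varprojlim_nX_n\) is a spectral space. Its points are the nonempty closed subsets of the Cantor set.

Sheaves on a spectral space are the presheaves on its quasicompact opens that vanish on~\(\emptyset\) and satisfy Mayer--Vietoris \cite[Theorem~7.3.5.2]{HTT}. In particular, sections over quasicompact opens commute with colimits. The lattice of quasicompact opens of~\(H\) is the union of the lattices of opens of the~\(X_n\). Suppose that we are given sheaves~\(\shf{F}_n\) on~\(X_n\) and morphisms from the pullback of each~\(\shf{F}_n\) to~\(\shf{F}_{n+1}\). Then the colimit~\(\shf{F}\) of their pullbacks to~\(H\) satisfies
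\begin{equation}\label{e:sec}
  \Gamma(U,\shf{F})=\varinjlim_{n\gg0}\Gamma(U_n,\shf{F}_n)
\end{equation}
for a quasicompact open~\(U\), where \(U_n\subset X_n\) is the open with preimage~\(U\). Indeed, the right side is a sheaf and has the universal property of the colimit.

For a word~\(s\) of length~\(n\), let \(\shf{L}_s\) be the cofiber of \(t_n\colon V_{U_s}\to V\) on~\(X_n\), where \(V_{U_s}\) is the extension by zero. Put \(\shf{Q}_n=\bigotimes_s\shf{L}_s\). This is the sheaf \(T\mapsto(V/t_n)^{\otimes T}\).

The preimage of~\(U_s\) in \(X_{n+1}\) is \(U_{s0}\cup U_{s1}\). On this open, \(\shf{L}_{s0}\otimes\shf{L}_{s1}\) is pulled back from \(P(\{s0,s1\})\), where its global sections are \(V/t_{n+1}^2=V/t_n\) by Lemma~\ref{cube}. So \(t_n\) is null there, and we obtain a morphism under~\(V\) from the pullback of~\(\shf{L}_s\) to \(\shf{L}_{s0}\otimes\shf{L}_{s1}\). Tensoring over all~\(s\) gives a morphism from the pullback of~\(\shf{Q}_n\) to~\(\shf{Q}_{n+1}\). Let \(V\to\shf{Q}\) be the resulting colimit on~\(H\).

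\begin{proposition}\label{ghost}
  The sheaf \(\mm\otimes\shf{Q}\) is nonzero, but all its stalks vanish. Moreover, the morphism \(\shf{Q}\otimes V\to\shf{Q}\otimes\shf{Q}\) becomes an equivalence after tensoring with~\(\mm\).
\end{proposition}

\begin{proof}
  Every stalk of~\(\shf{Q}_n\) is a module over \(V/t_n\). So \(\mm\) annihilates the homotopy groups of each stalk of~\(\shf{Q}\), and the stalks of \(\mm\otimes\shf{Q}\) vanish. On the other hand, Lemma~\ref{cube} gives \(\Gamma(X_n,\shf{Q}_n)=V/t_n^{2^n}=V/t\) under~\(V\). By \eqref{e:sec}, \(\Gamma(H,\mm\otimes\shf{Q})=\mm/t\mm\neq0\).

  For the last claim, fix \(T\in X_m\) and let \(U\subset H\) be the preimage of \(\{T'\mid T'\supset T\}\). For fixed~\(m\), these opens are closed under binary intersections, and every quasicompact open is a finite union of such opens for some~\(m\). So it suffices to check the claim on sections over~\(U\).

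  Let \(n\geq m\). For \(s\in\{0,1\}^m\), let \(B_s\) be the set of words of length~\(n\) extending~\(s\). The poset~\(U_n\) is the product of the \(P(B_s)\) for \(s\in T\) and of the full power sets of the other~\(B_s\). The latter have the initial object~\(\emptyset\), and finite limits commute with tensor products. Put \(A=V/t_n\). It follows that
  \begin{equation}\label{e:split}
    \Gamma(U_n,\shf{Q}_n)\to\Gamma(U_n,\shf{Q}_n\otimes\shf{Q}_n)
  \end{equation}
  is the tensor product over \(s\in T\) of the morphisms
  \begin{equation}\label{e:block}
    \varprojlim_{T'\in P(B_s)}A^{\otimes T'}\to\varprojlim_{T'\in P(B_s)}(A\otimes A)^{\otimes T'}
  \end{equation}
  induced by \(A\otimes V\to A\otimes A\).

  Call a morphism \emph{good} if it has a retraction and its cofiber admits an \(A\)-module structure. Tensor products of good morphisms are good. The multiplication of~\(A\) is a retraction of \(A\to A\otimes A\) under~\(V\). Hence \(\fib(V\to A)\to\fib(V\to A\otimes A)\) has a retraction, and it is good because its cofiber is \(\fib(A\to A\otimes A)\simeq A\). By Lemma~\ref{cube}, the cofiber of \eqref{e:block} is the suspension of the cofiber of a tensor power of this morphism. The multiplication also gives a retraction of \eqref{e:block}. So \eqref{e:block} is good, and hence so is \eqref{e:split}.

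  Thus \(t_n\) annihilates the homotopy groups of the cofiber of \eqref{e:split}. Passing to the colimit over~\(n\) and using \eqref{e:sec}, we find that \(\mm\) annihilates the homotopy groups of the cofiber of \(\Gamma(U,\shf{Q})\to\Gamma(U,\shf{Q}\otimes\shf{Q})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_ex}(2)]
  Put \(\shf{F}=\fib(V\to\shf{Q})\). By Proposition~\ref{ghost}, \(\mm\otimes\shf{Q}\otimes\shf{F}=0\). Together with \(\mm\otimes\mm\simeq\mm\), this shows that \(\mm\otimes\shf{F}\to V\) is a coidempotent on~\(H\). Let \(u\) be the corresponding element of \(\cIdem(\Shv(H;\D(V)))\), and let \(v\) be the constant element~\(\mm\).

  We have \(u\leq v\), and the cofiber of \(C_u\to C_v\) is \(\mm\otimes\shf{Q}\). By Proposition~\ref{ghost}, \(u\neq v\), although they have the same stalks. So \(\varphi_u=\varphi_v\), and \(u\mapsto\varphi_u\) is not injective.

  Finally, \(v\) is in the image of~\(\kappa\). If \(u\) were as well, Proposition~\ref{retract} would give \(u=\kappa\rho(u)=\kappa\rho(v)=v\). Hence the K\"unneth map is not an isomorphism.
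\end{proof}

\begin{thebibliography}{99}

\bibitem{ttg-shv}
K.~Aoki, \emph{The smashing spectrum of sheaves}, arXiv:2406.03969v1.

\bibitem{ttg-con}
K.~Aoki, \emph{Very Schwartz coidempotents and continuous spectrum}, arXiv:2505.04817.

\bibitem{ttg-sm}
K.~Aoki, \emph{The sheaves--spectrum adjunction}, Math. Ann. \textbf{396} (2026), Paper No.~30.

\bibitem{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011), 1161--1185.

\bibitem{BKS}
P.~Balmer, H.~Krause, and G.~Stevenson, \emph{The frame of smashing tensor-ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 323--343.

\bibitem{BH}
T.~Barthel and D.~Heard, \emph{A non-spatial frame of smashing ideals}, arXiv:2609.22371.

\bibitem{BS}
S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Smashing localizations of rings of weak global dimension at most one}, Adv. Math. \textbf{305} (2017), 351--401.

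\bibitem{CM}
D.~Clausen and A.~Mathew, \emph{Hyperdescent and \'etale \(K\)-theory}, Invent. Math. \textbf{225} (2021), 981--1076.

\bibitem{HS}
F.~Hebestreit and P.~Scholze, \emph{A note on higher almost ring theory}, preprint, 2024.

\bibitem{Keller}
B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.

\bibitem{Krause00}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem{Krause05}
H.~Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. \textbf{127} (2005), 1191--1246.

\bibitem{Lawson}
J.~D. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. \textbf{32} (1970), 459--465.

\bibitem{Liang1}
J.~Liang, \emph{Higher algebra in \(t\)-structured tensor triangulated \(\infty\)-categories}, arXiv:2603.27786.

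\bibitem{Liang2}
J.~Liang, \emph{Generalized telescope conjecture}, arXiv:2609.03375.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, preprint, 2018.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem{MR}
S.~Mondal and E.~Reinecke, \emph{On Postnikov completeness for replete topoi}, arXiv:2210.14146.

\bibitem{Neeman}
A.~Neeman, \emph{The chromatic tower for \(D(R)\)}, Topology \textbf{31} (1992), 519--532.

\bibitem{Pstragowski}
P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023), 553--681.

\bibitem{Sabatini}
E.~Sabatini, \emph{The Balmer spectrum and tensor telescope conjecture for noetherian path algebras}, arXiv:2511.20204.

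\bibitem{Thomason}
R.~W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\end{thebibliography}

\end{document}
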